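\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ML}{\mathfrak L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\bq}{\mathbf q}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Weighted estimates for the wave equation]{Weighted $L^2$ estimates for the wave equation below the regularity $(n+1)/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koh and Seo proved that the wave propagator in $\R^{n+1}$ maps $\dot H^s$ into $L^2(w)$ for every Morrey--Campanato weight $w\in\ML^{2s+1,p}$, $p>1$, provided that $s\ge (n+1)/4$. We show that this threshold is optimal only for $n=2,3$. For $n\ge4$ we lower it by $(n-1)/(8n+40)$. The main step is a lossless $L^2$ extension estimate for the cone against measures of dimension larger than $(n-1)/2$. It also extends the known sharp ranges for conical Fourier decay and for divergence sets of the wave equation. In addition, we improve the known range of $s$ for each fixed $1<p<(n-1)/2$, and we determine it up to the endpoint when $p\ge\max\{(n+1)/4,(n-3)/2\}$.
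\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$. For a weight $w\ge0$ on $\R^{n+1}$ put
\[
\|w\|_{\ML^{\alpha,p}}=\sup_{z\in\R^{n+1},\,r>0} r^{\alpha}\Big(r^{-n-1}\int_{B(z,r)}w^p\Big)^{1/p}.
\]
We study the scale-invariant estimate
\begin{equation}\label{main}
\|e^{it\sqrt{-\Delta}}f\|_{L^2_{x,t}(w)}\le C\|w\|_{\ML^{2s+1,p}}^{1/2}\|f\|_{\dot H^s},
\end{equation}
always under the standing assumptions
\[
0<s<\frac n2,\qquad 1<p\le\frac{n+1}{2s+1}.
\]

\subsection*{Previous results}
Koh and Seo \cite{KS1} proved \eqref{main} for all such $p$ when $s\ge(n+1)/4$. In \cite{KS2} they extended this to
\begin{equation}\label{KSrange}
s>\frac{n+1}{4p}.
\end{equation}
To my knowledge this is the best published range. As $p\to1$ it returns the threshold $(n+1)/4$.

That threshold reflects a barrier in the theory of fractal measures. A weight in $\ML^{2s+1,p}$ has dimension $d=n-2s$, in the sense that $w(B(z,r))\lesssim r^d$. The Fourier transform of the cone decays at the rate $(n-1)/2$, and Mattila's argument \cite{Ma} then gives the sharp $L^2$ exponent for $d\le(n-1)/2$. For $d$ just above $(n-1)/2$, the best known bound for $\int_{B_R}|u|^2w$, where $u$ is a wave of unit frequency and unit energy, is $R^{\frac12(d-\frac{n-1}2)+\eps}$. For $n\geq3$ this is due to Cho, Ham and Lee \cite{CHL}. See Erdo\u gan \cite{Er} for $n=2$, and Harris \cite{Ha} and Du, Harris and Li \cite{DHL} for improvements at larger $d$. Correspondingly, the conjectured bound $n-2s$ for the dimension of the divergence set of $H^s$ waves was known for $s\ge(n+1)/4$; see \cite{BBCR,HKL} and the recent account in \cite{DHL}.

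\subsection*{New results}
Set
\[
d_n=\frac{n-1}2+\frac{n-1}{4(n+5)},\qquad
s_n=\frac{n-d_n}2=\frac{n+1}4-\frac{n-1}{8(n+5)} .
\]

\begin{thm}\label{A}
Let $n\ge4$ and $s_n\le s<n/2$. Then \eqref{main} holds for every $1<p\le\frac{n+1}{2s+1}$.
\end{thm}

This follows from a global estimate with no $\eps$-loss.

\begin{thm}\label{B}
Let $n\ge4$, and let $\mu$ be a Borel measure on $\R^{n+1}$ with $\mu(B(z,r))\le r^{d_n}$ for all $z$ and all $r\ge1$. If $\widehat f$ is supported in $\{1/2\le|\xi|\le2\}$, then
\[
\int_{\R^{n+1}}|e^{it\sqrt{-\Delta}}f|^2\,d\mu\le C_n\|f\|_2^2 .
\]
\end{thm}

The next theorem concerns a fixed $p$.

\begin{thm}\label{C}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] The estimate \eqref{main} holds if
\[
s>\max\Big\{\frac12+\frac1{2p},\ \frac{n-1}{4p},\ \frac{n+3}{4p}-\frac12\Big\}.
\]
\item[(b)] If \eqref{main} holds, then
\[
s\ge\min\Big\{\frac12+\frac1{2p},\ \frac{n+1}{4p}\Big\}\qquad\text{and}\qquad s\ge\frac{n+1}{4p}-\frac12 .
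\]
\end{enumerate}
\end{thm}

Part (a) strictly improves \eqref{KSrange} for every $1<p<(n-1)/2$. Part (b) shows that \eqref{KSrange} is optimal, up to the endpoint, for all other $p$. Together with \eqref{KSrange}, the theorem identifies the critical regularity as
\[
\min\Big\{\frac12+\frac1{2p},\ \frac{n+1}{4p}\Big\}\qquad\text{whenever}\qquad p\ge\max\Big\{\frac{n+1}4,\frac{n-3}2\Big\}.
\]
Letting $p\to1$ in (b) shows that the threshold $(n+1)/4$ of \cite{KS1} is optimal for $n=2,3$. For $n\ge4$, the optimal threshold valid for all $p$ lies between $\max\{1,(n-1)/4\}$ and $s_n$. We do not determine it, and we do not claim that $d_n$ is optimal.

\begin{cor}\label{D}
Let $n\ge4$.
\begin{enumerate}
\item[(a)] Let $0<\alpha\le d_n$, and let $\mu$ be a finite measure with $\mu(B(z,r))\le r^\alpha$ for all $z$ and all $r>0$. Then
\[
\int_{1\le|\xi|\le2}|\widehat\mu(R\xi,R|\xi|)|^2d\xi\le C R^{-\alpha}\mu(\R^{n+1}),\qquad R\ge1 .
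\]
\item[(b)] If $f\in H^s$ and $s_n<s<n/2$, then $e^{it\sqrt{-\Delta}}f(x)\to f(x)$ as $t\to0$ for all $x$ outside a set of Hausdorff dimension at most $n-2s$. Pointwise values are defined here by the Littlewood--Paley series.
\item[(c)] Let $(s,p)$ be as in Theorem \ref{A} or Theorem \ref{C}(a). Let $1\le q<2$ and $1<r\le2$ satisfy $\frac1{q'}\le\frac{n-1}2(\frac1r-\frac12)$, and put $\gamma=s+n(\frac1r-\frac12)-\frac1{q'}$. Then
\[
\Big\|\int_0^te^{i(t-\tau)\sqrt{-\Delta}}F(\tau)\,d\tau\Big\|_{L^2(w)}\le C\|w\|_{\ML^{2s+1,p}}^{1/2}\|F\|_{L^q_t\dot B^{\gamma}_{r,2}} .
\]
\end{enumerate}
\end{cor}

The inhomogeneous estimate of \cite{KS1} requires $\gamma>(n+1)/2$. For the exponents in (c) that restriction is not needed.

\subsection*{The method}
The proof of Theorem \ref{B} uses two facts. First, Minkowski space contains no nondegenerate triangle with three null sides. Second, light cones form a family of bounded complexity, so most points have a distant \emph{twin} whose light cone carries almost the same part of the measure. Together these show that few wave packets meet the measure in three separated places. This is in the spirit of removal lemmas for semialgebraic graphs \cite{FPS}. The remaining packets are handled by an induction on scales modelled on Wolff's \cite{Wo}. The induction alone would lose a power of $\log R$, which \eqref{main} does not allow. A second use of twins removes the loss. The proof of Theorem \ref{C} is independent and uses the bilinear method of \cite{TVV,Wo,Er,CHL}.

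\section{Preliminaries}

Write $m=n-1$, $D=n+1$ and $z=(x,t)\in\R^D$. Put
\[
\langle z,z'\rangle=x\cdot x'-tt',\qquad Q(z)=\langle z,z\rangle,\qquad N_h(z)=\{y\in\R^D:|Q(y-z)|\le h\}.
\]
Lengths, distances and orthogonality are Euclidean. We identify a weight with the measure it defines, and $\|\nu\|$ is the total variation of a measure $\nu$.

Fix a real radial $\chi\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on $\{1/2\le|\xi|\le2\}$, and define
\[
\cE f(z)=\int e^{i(x\cdot\xi+t|\xi|)}f(\xi)\,d\xi,\qquad Uf=\cE(\chi f),\qquad K=\cE(\chi^2).
\]
For a positive measure $w$ and $1\le R\le\infty$ let
\[
[w]_d=\sup_{z,\ r\ge1}\frac{w(B(z,r))}{r^d},\qquad
\Lambda_w(R)=\sup_z\sup_{\|f\|_2=1}\int_{B(z,R)}|Uf|^2dw,\qquad\Lambda_w=\Lambda_w(\infty).
\]
The adjoint of $U$ is $U^*\nu(\xi)=\chi(\xi)\int e^{-i(x\cdot\xi+t|\xi|)}d\nu$, and $UU^*\nu=K*\nu$. Plancherel's theorem in $x$ gives
\begin{equation}\label{energy}
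\Lambda_w(r)\lesssim r\|w\|_\infty .
\end{equation}
There is an even Schwartz function $\varphi$ with $Uf=Uf*\varphi$ for all $f$. Hence
\begin{equation}\label{smooth}
\Lambda_w\lesssim\Lambda_{w*|\varphi|},\qquad \|w*|\varphi|\|_\infty+[w*|\varphi|]_d\lesssim[w]_d .
\end{equation}

There are Schwartz functions $F_\pm$ on $\R$ such that, for $|z|\ge1$,
\begin{equation}\label{kernel}
K(z)=|z|^{-m/2}\big(F_+(t+|x|)+F_-(t-|x|)\big)+O(|z|^{-m/2-1}).
\end{equation}
Indeed, $K$ and the main term both decay rapidly in the region $|x|\le|t|/2$. Elsewhere use polar coordinates, the expansion $\sum_\pm c_\pm r^{-m/2}e^{\pm ir}+O(r^{-m/2-1})$ for the Fourier transform of the sphere, and $|z|=\sqrt2|x|+O(||t|-|x||)$. In particular $|K(z)|\lesssim(1+|z|)^{-m/2}$.

Fix an even smooth $\phi$ with $\one_{B(0,1)}\le\phi\le\one_{B(0,2)}$, and put $K_{\le r}(z)=K(z)\phi(z/r)$.

\begin{lem}\label{TT}
Let $r\geq 1$. The map $g\mapsto K_{\le r}*(gw)$ from $L^2(w)$ to $L^2(W)$ has norm $\lesssim(\Lambda_w(r)\Lambda_W(r))^{1/2}$. Consequently, for $r\le R\le\infty$,
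\begin{equation}\label{loc}
\Lambda_w(R)\lesssim\Lambda_w(r)+\sup_z\int_{r\le|z-y|\le2R}|K(z-y)|\,dw(y).
\end{equation}
\end{lem}

\begin{proof}
Between two cubes of side $r$, the kernel $K(z-y)$ has the stated bound because it factors as $UU^*$. By Fourier inversion, $\phi((z-y)/r)$ is an integrable superposition of the functions $e^{i\zeta\cdot z/r}e^{-i\zeta\cdot y/r}$. So the same bound holds for $K_{\le r}$. Each cube of a tiling interacts with $O(1)$ others, which proves the first claim. For \eqref{loc}, apply Schur's test to $K-K_{\le r}$ on a ball of radius $R$.
\end{proof}

We use the following reduction of Koh and Seo \cite[Lemma 2.2 and \S3.1]{KS1}.

\begin{lem}\label{LP}
Under the standing assumptions, if $\Lambda_w\lesssim\|w\|_{\ML^{2s+1,p}}$ for all weights $w$, then \eqref{main} holds.
\end{lem}

We recall the reason. Let $1<\rho<p$ and let $M_x$ be the Hardy--Littlewood maximal operator in $x$. The majorant $(M_x(w^\rho))^{1/\rho}$ of $w$ has comparable Morrey norm, and it lies in $A_2(\R^n)$ uniformly in $t$. One applies the weighted Littlewood--Paley inequality and rescales each dyadic piece to unit frequency.

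\subsection*{Parameters}
In Sections \ref{sec:geo}--\ref{sec:loss} we assume $n\ge4$ and write
\[
\eta=\frac{m}{4(n+5)},\qquad d=d_n=\frac m2+\eta .
\]
Then $d>3/2$, and
\[
(D+3)\eta+\frac d2<\frac m2,\qquad(2D+1)\eta<\frac m2,\qquad4\eta<\min\{1,d-1\}.
\]
The first two inequalities follow from $(n+5)\eta=m/4$. The third reads $\frac13<\frac7{12}$ for $n=4$, and it holds for $n\ge5$ because then $d>2$. Fix $\kappa$ with $4\eta<\kappa<\min\{1,d-1\}$. Then fix $0<\sigma<1/100$ so small that
\begin{align}
(D+3)(\eta+\sigma)+d/2&\le m/2-\sigma,\label{p1}\\
D(2\eta+9\sigma)&\le m/2-\eta-\sigma,\label{p2}\\
2\eta+4\sigma&\le\kappa/2.\label{p3}
\end{align}
Finally let $0<\eps<\sigma$. The notation $A\lessapprox B$ means $A\le C_\eps R^{C\eps}B$, where $C$ depends only on $n$. We fix $\eps$ so that $C\eps\le\sigma/10$ for the finitely many such $C$ that occur. All constants in these three sections then depend only on $n$.

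\section{Three geometric lemmas}\label{sec:geo}

\begin{lem}[Null triangles]\label{tri}
Let $\zeta=(x,t)$ and $\zeta'=(x',t')$, with $t'\neq0$. If $|Q(\zeta)|$, $|Q(\zeta')|$ and $|Q(\zeta-\zeta')|$ are at most $h$, then
\[
\operatorname{dist}(\zeta,\R\zeta')\lesssim(1+|t/t'|)h^{1/2}.
\]
\end{lem}

\begin{proof}
We have $|\langle\zeta,\zeta'\rangle|\le3h/2$. With $\lambda=t/t'$, the vector $\zeta-\lambda\zeta'$ has zero time component. Therefore $|\zeta-\lambda\zeta'|^2=Q(\zeta-\lambda\zeta')\lesssim(1+\lambda^2)h$.
\end{proof}

The next lemma is Dudley's packing argument \cite{Du}. It uses the fact that $k$ real polynomials of degree at most two on $\R^D$ realize $O_D(k^D)$ sign vectors in $\{-,0,+\}^k$; see \cite{PR}.

\begin{lem}[Twins]\label{twin}
Let $h,\Delta>0$, $P\ge1$, and let $\mu$ be a positive measure with $\|\mu\|\le P\Delta$. Then $\R^D$ has a partition into $O_\eps(P^{D+\eps})$ Borel sets, called cells, such that
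\[
\mu\big(N_h(z)\mathbin{\triangle}N_h(z')\big)\le2\Delta
\]
whenever $z$ and $z'$ lie in the same cell.
\end{lem}

\begin{proof}
The left side is a pseudometric in $(z,z')$. Suppose that $z_1,\dots,z_J$, with $J\ge2$, have mutual distances greater than $\Delta$ in this pseudometric. Choose $k=\lceil2P\log J\rceil$ independent points $y_i$ with law $\mu/\|\mu\|$. A given symmetric difference contains none of them with probability at most $e^{-k/P}\le J^{-2}$. So for some choice of the $y_i$, the $J$ sets $N_h(z_j)\cap\{y_1,\dots,y_k\}$ are distinct.

These sets are determined by the signs at $z_j$ of the $2k$ polynomials $Q(y_i-\cdot)\pm h$. Thus $J\lesssim(P\log J)^D$, and so $J\lesssim_\eps P^{D+\eps}$. Take a maximal family of this kind, and assign each $z$ to the first $z_j$ within distance $\Delta$.
\end{proof}

\begin{lem}[Averages on lines]\label{line}
Let $[w]_d\le1$ and $\rho\ge1$, and put
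\[
\Phi_\rho(z)=\int_{\rho\le|z-y|\le2\rho}|K(z-y)|\,dw(y).
\]
Then $\Phi_\rho\lesssim\rho^\eta$, and the average of $\Phi_\rho$ over any line segment of length at least $\rho$ is $\lesssim\rho^{-\eta-3\sigma}$.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, it suffices to treat a segment $I$ of length $\rho$. Let $v$ be its unit direction and put $h=\rho^{1+\sigma}$. By \eqref{kernel},
\[
|K(z-y)|\lesssim\rho^{-m/2}\big(\one_{N_h(y)}(z)+\rho^{-1}\big)\qquad\text{for }\rho\le|z-y|\le2\rho .
\]
Fix $y$ within $2\rho$ of $I$, at distance $b>0$ from the line containing $I$. Let $\lambda(y)$ be the length of $I\cap N_h(y)$. We claim that
\begin{equation}\label{sub}
\lambda(y)/\rho\lesssim h^{1/2}/b .
\end{equation}

Assume $\lambda=\lambda(y)>0$. Let $\zeta$ be the perpendicular vector from the line to $y$, so that $|\zeta|=b\le2\rho$. The quadratic polynomial $\tau\mapsto Q(\zeta-\tau v)$ is bounded by $h$ at three $\lambda/3$-separated points of $[-3\rho,3\rho]$. Lagrange interpolation gives
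\[
|Q(\zeta)|+\rho|\langle\zeta,v\rangle|+\rho^2|Q(v)|\lesssim h\rho^2/\lambda^2 .
\]
Since $\zeta/b$ and $v$ are orthonormal, $|Q|\lesssim h\rho^2/(\lambda b)^2$ on the unit vectors of their span. That plane contains a unit vector with zero time component, on which $Q=1$. This proves \eqref{sub}.

For $1\le b\lesssim\rho$, the relevant points $y$ within distance $b$ of the line have mass $\lesssim\rho b^{d-1}$. Since $\kappa<\min\{1,d-1\}$, summing over dyadic $b$ gives
\[
\int\frac{\lambda(y)}\rho\,dw(y)\lesssim\sum_{h^{1/2}\le b\lesssim\rho}\rho b^{d-1}\Big(\frac{h^{1/2}}b\Big)^\kappa\lesssim\rho^{d-\kappa/2+\sigma}.
\]
So the average of $\Phi_\rho$ is $\lesssim\rho^{\eta-\kappa/2+\sigma}+\rho^{\eta-1}$. Now use \eqref{p3}.
\end{proof}

\section{Passing to a smaller scale}

\begin{prop}\label{descent}
For every positive measure $w$ and every $R\ge1$,
\[
\Lambda_w(R)\lesssim\Lambda_w(R^{1-\eps})+[w]_dR^{-\sigma/2}.
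\]
\end{prop}

We may assume that $R$ is large, that $[w]_d=1$, and that the ball in question is $B_R=B(0,R)$. Put $H=R^\eps$.

\subsection*{Wave packets}
Let $\omega$ run over a maximal $R^{-1/2}$-separated subset of $S^{n-1}$. Take a standard smooth angular partition $\sum_\omega\psi_\omega^2=1$ at this scale. The function $\chi\psi_\omega$ is supported in a box $\Pi_\omega$ with one side $\sim1$, parallel to $\omega$, and $m$ sides $\sim R^{-1/2}$. Let $a$ run over the lattice for which the functions $|\Pi_\omega|^{-1/2}e^{-ia\cdot\xi}$ form an orthonormal basis of $L^2(\Pi_\omega)$. To the index $(\omega,a)$ attach the plank and the wave packet
\begin{gather*}
T=\{z\in B_R:\ |(x-a+t\omega)\cdot\omega|\le H,\ \ |x-a+t\omega|\le HR^{1/2}\},\\
u_T(z)=|\Pi_\omega|^{-1/2}\cE(\chi\psi_\omega)(x-a,t).
\end{gather*}
Sums over $T$ are sums over these indices. For a finite complex measure $\nu$, Parseval's identity gives
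\begin{equation}\label{pars}
\|U^*\nu\|_2^2=\sum_T\Big|\int\overline{u_T}\,d\nu\Big|^2 .
\end{equation}
For $|t|\le R$, the phase $t(|\xi|-\omega\cdot\xi)$ has bounded derivatives on the support of $\chi\psi_\omega$ once $\Pi_\omega$ is rescaled to a unit cube. Integration by parts therefore gives, on $B_R$,
\[
|u_T(z)|\lesssim_NR^{-m/4}\big(1+|(x-a+t\omega)\cdot\omega|+R^{-1/2}|x-a+t\omega|\big)^{-N}.
\]
In particular, for $z\in B_R$,
\begin{equation}\label{tails}
|u_T(z)|\lesssim R^{-m/4},\qquad\sum_{T\not\ni z}|u_T(z)|^2\lesssim R^{-2D}.
\end{equation}

We need two properties of planks. Put $h=12H^2R$.
\begin{enumerate}
\item[(P1)] If $z,z'\in T$, then $|Q(z-z')|\le h$.
\item[(P2)] If $z,z'\in T$ and $|z-z'|\ge R/H$, then $|t-t'|\gtrsim R/H$. Two such points lie in $\lessapprox1$ common planks.
\end{enumerate}
To see this, write $z-z'=(e-\tau\omega,\tau)$, where $|e\cdot\omega|\le2H$, $|e|\le2HR^{1/2}$ and $|\tau|\le2R$. Then $Q(z-z')=|e|^2-2\tau\, e\cdot\omega$, which gives (P1). In (P2) we must have $|\tau|\gtrsim R/H$, so $\omega$ is determined up to $O(H^2R^{-1/2})$. For each $\omega$, a point lies in $O(H^n)$ planks.

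\begin{lem}\label{three}
Let $\mu$ be a positive measure on $B_R$ with $[\mu]_d\le1$. For each $T$ let $T^1,T^2,T^3\subset T$ be Borel sets at mutual distance at least $R/H$, and put $a_T=\min_j\mu(T^j)$. Then
\[
\sum_Ta_T^2\lessapprox R^{m/2-\sigma}\|\mu\| .
\]
\end{lem}

\begin{proof}
We have
\[
\sum_Ta_T^2\le\int S\,d\mu,\qquad\text{where}\quad S(z)=\sum_{T:\,z\in T^1}a_T .
\]
By (P2), for every $z$ and every Borel set $Z$,
\begin{equation}\label{bush}
\sum\big\{a_T:\ z\in T^1,\text{ and }T^2\subset Z\text{ or }T^3\subset Z\big\}\lessapprox\mu(Z).
\end{equation}
In particular $S\lessapprox\|\mu\|$.

Put $\Delta=R^{m/2-\sigma}$, $P=R^{\eta+\sigma}$ and $M=P^{1/(d-1)}\le R$. Since $\|\mu\|\le R^d=P\Delta$, Lemma \ref{twin} applies. Intersect its cells with $B_R$. By $d/(d-1)\le3$ and \eqref{p1}, the cells of diameter at most $2MR^{1/2}$ have total mass
\[
\lessapprox P^D(MR^{1/2})^d\le P^{D+3}R^{d/2}\le\Delta .
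\]
They contribute $\lessapprox\Delta\|\mu\|$ to $\int S\,d\mu$.

It remains to prove $S(z)\lessapprox\Delta$ for $z$ in any other cell. Choose $z'$ in the same cell with $|z-z'|\ge MR^{1/2}$. Let $T$ be a plank with $z\in T^1$. By (P1), $T\subset N_h(z)$.

If $T^2$ or $T^3$ is disjoint from $N_h(z')$, then that set lies in $N_h(z)\setminus N_h(z')$. By \eqref{bush}, such planks contribute $\lessapprox\Delta$ to $S(z)$.

Otherwise there are $y_2\in T^2\cap N_h(z')$ and $y_3\in T^3\cap N_h(z')$. For $y\in T\cup\{z'\}$, apply Lemma \ref{tri} to $\zeta=y-y_2$ and $\zeta'=y_3-y_2$, using (P1) and (P2). It shows that $T\cup\{z'\}$ lies within $O(H^2R^{1/2})$ of the line through $y_2$ and $y_3$. Since $z\in T$ and $|z-z'|\ge MR^{1/2}$, the plank $T$ lies within $O(H^2R/M)$ of the line through $z$ and $z'$. This last line does not depend on $T$. Its $O(H^2R/M)$-neighbourhood in $B_R$ has mass
\[
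\lessapprox M(R/M)^d=R^d/P=\Delta .
\]
Another application of \eqref{bush} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
By duality we must bound $\|U^*(gw)\|_2^2$, where $g$ is supported in $B_R$ and $\|g\|_{L^2(w)}\le1$. The part of $gw$ on which $|g|\le R^{-D}$ or $|g|>R$ has total variation $O(R^{-1})$, so it contributes $O(R^{-2})$. The rest splits into $O(1/\eps)=O(1)$ pieces, on each of which $\lambda<|g|\le H\lambda$ for some $\lambda$. Let $\nu$ be one such piece, and let $\mu$ be the restriction of $w$ to the corresponding level set. Then
\[
|\nu|\le H\lambda\mu,\qquad\lambda^2\|\mu\|\le1,\qquad\|\nu\|^2\le R^d .
\]

Tile $\R^D$ by cubes $\bq$ of side $R/H$. Put
\[
c_{T,\bq}=\int_\bq\overline{u_T}\,d\nu,\qquad e_T=\int_{B_R\setminus T}|u_T|\,d|\nu| .
\]
By \eqref{tails} and Cauchy--Schwarz, $\sum_Te_T^2\lesssim R^{-D}$.

For each $T$ choose three cubes as follows. The cube $\bq_1$ maximizes $|c_{T,\bq}|$. The cube $\bq_2$ maximizes it among the cubes not touching $\bq_1$. The cube $\bq_3$ maximizes it among the cubes touching neither. Put $T^j=T\cap\bq_j$. Then
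\[
|c_{T,\bq_3}|=\min_j|c_{T,\bq_j}|\lesssim R^{-m/4}H\lambda a_T+e_T
\]
and
\[
\Big|\sum_\bq c_{T,\bq}\Big|\le2\cdot3^D|c_{T,\bq_1}|+CH^D|c_{T,\bq_3}| .
\]
Square and sum in $T$. Using \eqref{pars} for $\nu$ and for each $\one_\bq\nu$, we get
\[
\|U^*\nu\|_2^2\lesssim\sum_\bq\|U^*(\one_\bq\nu)\|_2^2+H^{2D+2}R^{-m/2}\lambda^2\sum_Ta_T^2+R^{-1}.
\]
The first term is $\lesssim\Lambda_w(R/H)$. The second is $\lessapprox R^{-\sigma}$ by Lemma \ref{three}.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:loss}

We must prove $\Lambda_w\lesssim[w]_d$. By \eqref{smooth} and monotone convergence, we may assume that $w$ is a compactly supported function with $0\le w\le1$ and $[w]_d\le1$. In particular $\Lambda_w<\infty$. Operator norms in this section are on $L^2(w)$.

Let $R_0$ be a large constant, and define $R_k$ by $R_k^{1-\eps}=R_{k-1}$. For $k\ge1$ put
\[
K_k=K_{\le R_k}-K_{\le R_{k-1}},\qquad\cK_kg=K_k*(gw).
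\]
The kernel $K_k$ is supported in $R_{k-1}\le|z|\le2R_k$. The operators $\cK_k$ are self-adjoint, only finitely many of them are nonzero, and
\begin{equation}\label{sum}
\Lambda_w\le C+\Big\|\sum_{k\ge1}\cK_k\Big\| .
\end{equation}

\subsection*{Step 1: $\cK_kg$ is close to its averages over short segments}
Fix an integer $N\ge1/\sigma$. Fix $\psi\in C_c^\infty(-1,1)$ with integral $1$ whose moments of orders $1,\dots,N-1$ vanish.

\begin{lem}\label{narrow}
Let $R=R_k$ and $L=R^\sigma$, and tile $\R^D$ by cubes $\bq$ of side $L$. There are unit vectors $v_\bq$ such that the operator with kernel
\[
\Theta(z,y)=K_k(z-y)-\int K_k(z+L\tau v_\bq-y)\psi(\tau)\,d\tau\qquad(z\in\bq)
\]
has norm $\lesssim R^{-\sigma/3}$.
\end{lem}

\begin{proof}
For any choice of the vectors, $\Theta$ is supported in $|z-y|\le3R$ and $|\Theta|\lessapprox R^{-m/2}$. So its row and column integrals against $w$ are $\lessapprox R^\eta$. Write $\zeta=z-y$ and $v=v_\bq$. We first show that
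\begin{equation}\label{small}
|\Theta(z,y)|\lessapprox R^{-m/2-1}\qquad\text{if }\ |Q(\zeta)|>RL^2\ \text{ or }\ |\langle\zeta,v\rangle|\lesssim RL^{-3}.
\end{equation}

Consider the segment $(x,t)=\zeta+\tau v$, $|\tau|\le L$. We may assume that $R^{1-\eps}/2\le|(x,t)|\le3R$ on it, since otherwise $\Theta=0$. We may also replace $K$ by the main term in \eqref{kernel}. If $|Q(\zeta)|>RL^2$, then $||t|-|x||\gtrsim L^2$ on the segment, and \eqref{small} follows from the decay of $F_\pm$.

Suppose instead that $|Q(\zeta)|\le RL^2$ and $|\langle\zeta,v\rangle|\lesssim RL^{-3}$. On the segment we then have $||t|-|x||\lesssim R^\eps L^2$ and $|x|\sim|t|\gtrsim R^{1-\eps}$. Say $t>0$, the other case being symmetric. The term with $F_+$ is negligible. Write $v=(v_x,v_t)$. The function $\gamma(\tau)=t-|x|$ satisfies
\[
|\gamma'|=\frac{|\langle\zeta+\tau v,v\rangle+v_t\gamma|}{|x|}\lesssim L^{-2},\qquad|\gamma^{(j)}|\lesssim|x|^{1-j}\lesssim L^{-2j}\quad(j\ge2).
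\]
Each derivative of the cutoffs or of $|(x,t)|^{-m/2}$ also gains a factor $L^{-2}$. So the $N$th derivative in $\tau$ of the term with $F_-$ is $\lessapprox R^{-m/2}L^{-2N}$. Taylor's theorem and the moment conditions bound its contribution to $\Theta$ by $\lessapprox R^{-m/2}L^{-N}\le R^{-m/2-1}$. This proves \eqref{small}.

We now choose the vectors. Tile $\R^D$ by cubes $\mathbf B$ of side $R$, and let $c_\bq$ be the centre of $\bq$. For each $\mathbf B$, apply Lemma \ref{twin} to $w\one_{10\mathbf B}$ with
\[
h=2RL^2,\qquad\Delta=R^{m/2-\eta-\sigma},\qquad P=CR^{2\eta+\sigma}.
\]
Call a cube $\bq$ with $c_\bq\in\mathbf B$ \emph{good} if the cell of $c_\bq$ contains a point $c'$ with
\[
L^5\le|c'-c_\bq|\le RL^{-3}.
\]
In that case let $v_\bq$ be the direction of $c'-c_\bq$. The other cubes are \emph{bad}, and for them $v_\bq$ is arbitrary.

Let $z$ lie in a good cube $\bq$. Suppose that $|z-y|\le3R$ and $|Q(z-y)|\le RL^2$. Then $y\in10\mathbf B\cap N_h(c_\bq)$. With $b=|c'-c_\bq|$ we have
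\[
Q(c'-y)-Q(c_\bq-y)=2b\langle c_\bq-y,v_\bq\rangle+b^2Q(v_\bq).
\]
If also $y\in N_h(c')$, it follows that $|\langle z-y,v_\bq\rangle|\lesssim h/b+b+L\lesssim RL^{-3}$. Thus the bound in \eqref{small} holds for all $y$ outside $10\mathbf B\cap N_h(c_\bq)\setminus N_h(c')$, a set of mass at most $2\Delta$. Hence
\[
\int|\Theta(z,y)|\,dw(y)\lessapprox R^{-m/2}\Delta+R^{\eta-1}\lesssim R^{-\eta-\sigma}.
\]
By Schur's test, the part of $\Theta$ with $z$ in good cubes has norm $\lessapprox R^{-\sigma/2}$.

To treat the bad cubes, divide $\mathbf B$ into $O(L^{3D})$ sets of diameter at most $RL^{-3}$. Two bad centres that lie in the same set and the same cell are within $L^5$ of each other. By \eqref{p2}, the bad cubes with centre in $\mathbf B$ therefore have total mass
\[
\lessapprox P^DL^{3D}L^{5d}\lesssim R^{D(2\eta+9\sigma)}\le\Delta .
\]
So for each $y$, the integral of $|\Theta(z,y)|\,dw(z)$ over the bad cubes is $\lessapprox R^{-\eta-\sigma}$. Schur's test again gives norm $\lessapprox R^{-\sigma/2}$.
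\end{proof}

\subsection*{Step 2: a bound for one block of scales}

\begin{lem}\label{block}
Let $L=R_k^\sigma$ and $L^{-1}\le\delta\le1$. Suppose that the Borel set $Y$ occupies a proportion $O(\delta)$ of every line segment of length $2L$. Then
\[
\|\one_Y\cK_k\|\lesssim(1+\Lambda_w^{1/2})\,\delta^{\sigma/8}.
\]
\end{lem}

\begin{proof}
In the notation of Lemma \ref{narrow}, define the weight
\[
W(z)=\sum_\bq\int_{-1}^1(\one_{Y\cap\bq}w)(z-L\tau v_\bq)\,d\tau .
\]
By Lemma \ref{narrow} and Cauchy--Schwarz in $\tau$,
\[
\|\one_Y\cK_kg\|_{L^2(w)}\lesssim\|K_k*(gw)\|_{L^2(W)}+R^{-\sigma/3}\|g\|_{L^2(w)} .
\]
Lemma \ref{TT} then gives
\begin{equation}\label{twow}
\|\one_Y\cK_k\|\lesssim\Lambda_w^{1/2}\Lambda_W(R)^{1/2}+L^{-1/3}.
\end{equation}

On any ball of radius $10L$, only $O(1)$ terms in the definition of $W$ are nonzero. Since $w\le1$, the hypothesis on $Y$ gives $\|W\|_\infty\lesssim\delta$. Also, on such a ball $W$ is dominated by a sum of $O(1)$ functions of the form
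\[
\int_{-1}^1w(\cdot-L\tau v)\,d\tau,\qquad v\text{ a fixed unit vector}.
\]
This has two consequences. First, $W(B(z,r))\lesssim r^d$ for $1\le r\le L$. For $r\ge L$ we have $W(B(z,r))\le2w(B(z,2r))$, so $[W]_d\lesssim1$. Second, Lemma \ref{line}, summed over dyadic shells, gives
\[
\sup_z\int_{r\le|z-y|\le2L}|K(z-y)|\,dW(y)\lesssim r^{-\sigma}\qquad(1\le r\le L).
\]

Apply Proposition \ref{descent} to $W$ at the scales $R,R^{1-\eps},\dots$ for as long as they exceed $L=R^\sigma$. The number of steps depends only on $\eps$ and $\sigma$. Then apply \eqref{loc} and \eqref{energy}. For $1\le r\le L$ we obtain
\[
\Lambda_W(R)\lesssim\Lambda_W(L)+L^{-\sigma/2}\lesssim r\delta+r^{-\sigma/2}.
\]
The choice $r=\delta^{-1/2}$ gives $\Lambda_W(R)\lesssim\delta^{\sigma/4}$. Insert this in \eqref{twow}.
\end{proof}

\subsection*{Step 3: summing the blocks}
Define
\[
X_k=\{z:\ |K_k|*w(z)>R_k^{-\eta-\sigma}\}.
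\]
By Lemma \ref{line}, $|K_k|*w\lesssim R_k^\eta$ everywhere. Schur's test gives $\|\one_{\R^D\setminus X_k}\cK_k\|\lesssim R_k^{-\sigma/2}$. By self-adjointness,
\begin{equation}\label{restrict}
\sum_k\|\cK_k-\one_{X_k}\cK_k\one_{X_k}\|\lesssim1 .
\end{equation}

Again by Lemma \ref{line}, the average of $|K_l|*w$ over a segment of length at least $2R_l$ is $\lesssim R_{l-1}^{-\eta-3\sigma}\le R_l^{-\eta-2\sigma}$. So $X_l$ occupies a proportion $O(R_l^{-\sigma})$ of any such segment. Fix an integer $J$ with $(1-\eps)^J\le\sigma$, so that $R_l\le R_k^\sigma$ whenever $l\le k-J$. Put $c=\sigma^2/8$. Lemma \ref{block}, with $Y=\R^D$ and with $Y=X_l$, gives
\begin{equation}\label{orth}
\|\cK_k\|\lesssim1+\Lambda_w^{1/2},\qquad\|\one_{X_l}\cK_k\|\lesssim(1+\Lambda_w^{1/2})R_l^{-c}\quad(1\le l\le k-J).
\end{equation}

Restrict the positive indices to one residue class modulo $J$. For $z\in X_k$, let $l(z,k)$ be the largest index $l<k$ in the class such that $z\in X_l$. Put $l(z,k)=0$ if there is none. The sets
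\[
X_{k,l}=\{z\in X_k:\ l(z,k)=l\}
\]
partition $X_k$. For fixed $l$ they are pairwise disjoint as $k$ varies, because $z\in X_{k,l}$ forces $k$ to be the first index in the class after $l$ with $z\in X_k$. So for fixed $l,l'$, the operators $\one_{X_{k,l}}\cK_k\one_{X_{k,l'}}$ act on orthogonal subspaces and have orthogonal ranges. Moreover $X_{k,l}\subset X_l$ for $l\ge1$. By \eqref{orth} and self-adjointness,
\[
\Big\|\sum_k\one_{X_k}\cK_k\one_{X_k}\Big\|\le\sum_{l,l'}\sup_k\|\one_{X_{k,l}}\cK_k\one_{X_{k,l'}}\|\lesssim(1+\Lambda_w^{1/2})\sum_{l,l'\ge0}R_{\max(l,l')}^{-c}\lesssim1+\Lambda_w^{1/2}.
\]
Sum over the $J$ classes, and use \eqref{sum} and \eqref{restrict}. This gives $\Lambda_w\lesssim1+\Lambda_w^{1/2}$. Since $\Lambda_w$ is finite, $\Lambda_w\lesssim1$. Theorem \ref{B} is proved.\qed

\section{Proofs of Theorem \ref{A} and Corollary \ref{D}}

\begin{proof}[Proof of Theorem \ref{A}]
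By H\"older's inequality, $w(B(z,r))\lesssim r^{n-2s}\|w\|_{\ML^{2s+1,p}}$. Since $n-2s\le d_n$, Section \ref{sec:loss} gives $\Lambda_w\lesssim[w]_{d_n}\lesssim\|w\|_{\ML^{2s+1,p}}$. Now apply Lemma \ref{LP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(a) Let $\mu_R$ be $R^\alpha$ times the image of $\mu$ under $z\mapsto Rz$. Then $[\mu_R]_{d_n}\le1$, so $\Lambda_{\mu_R}\lesssim1$. By duality $\|U^*\mu_R\|_2^2\lesssim\|\mu_R\|=R^\alpha\|\mu\|$, which gives the claim.

(b) Let $n-2s<\alpha\le d_n$. Let $\nu$ be a finite measure on $\R^n$ with $\nu(B(x,r))\le r^\alpha$ for all $x$ and $r$. For any Borel function $t(x)$, the image of $\nu$ under $x\mapsto(x,t(x))$ satisfies the same growth condition. Let $f_k$, $k\geq1$, be the Littlewood--Paley pieces of $f$. Rescaling as in (a) gives
\[
\big\|\sup_t|e^{it\sqrt{-\Delta}}f_k|\big\|_{L^2(\nu)}\lesssim2^{k(n-\alpha)/2}\|f_k\|_2 ,
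\]
and the right side is summable in $k$. So the Borel set on which $\sum_k\sup_t|e^{it\sqrt{-\Delta}}f_k|=\infty$ is null for every such $\nu$. By Frostman's lemma its dimension is at most $n-2s$. Off this set the Littlewood--Paley series converges uniformly in $t$, so its sum is continuous in $t$.

(c) The dual Strichartz estimate \cite{GV} states that, for these exponents,
\[
\Big\|\int e^{-i\tau\sqrt{-\Delta}}F(\tau)\,d\tau\Big\|_{\dot H^s}\lesssim\|F\|_{L^q_t\dot B^\gamma_{r,2}}.
\]
Composing with \eqref{main} bounds the map $F\mapsto w^{1/2}\int e^{i(t-\tau)\sqrt{-\Delta}}F(\tau)\,d\tau$ into $L^2_tL^2_x$. Since $q<2$, the Christ--Kiselev lemma \cite{CK} gives the same bound for the integral from $0$ to $t$.
\end{proof}

\section{Proof of Theorem \ref{C}}

Now let $n\ge2$, and put
\[
\beta=n+1-(2s+1)p\ge0,\qquad\text{so that}\qquad\|w\|_{\ML^{2s+1,p}}^p=\sup_{z,r}r^{-\beta}\int_{B(z,r)}w^p .
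\]

\subsection{Sufficiency}
The hypothesis of (a) says that $\beta<m/2$ and that there is an exponent $q$ with
\begin{equation}\label{q}
p<q<\min\Big\{\frac{n-\beta}2,\ 2+\frac m2-\beta\Big\}.
\end{equation}

Call $u\in L^2(\R^D)$ an \emph{$R$-wave} if $\widehat u$ is supported within $O(1/R)$ of $\{(\xi,|\xi|):|\xi|\sim1\}$. Its \emph{energy} is $R^{-1}\|u\|_2^2$. We quote Wolff's decomposition \cite[Lemma 3.5]{Wo} in the form given in \cite[Lemma 2.4 and its proof]{CHL}, rescaled to unit frequency.

\begin{lem}\label{wolff}
Let $u_1,u_2$ be $R$-waves of energy at most $1$ whose Fourier supports have angular separation $\sim1$. Let $0<\eps'\ll\delta\ll1$, and divide a cube of side $R$ into cubes $\bq$ of side $\sim R^{1-\delta}$. Then there are $R$-waves $u_{j,\bq}$, with Fourier support within $O(R^{-1/2})$ of that of $u_j$, such that
\[
\sum_\bq R^{-1}\|u_{j,\bq}\|_2^2\lesssim R^{\eps'},\qquad\|u_1u_2-u_{1,\bq}u_{2,\bq}\|_{L^2(\bq)}\lesssim R^{-m/4+C\delta}.
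\]
Here $C$ is independent of $\delta$ and $\eps'$.
\end{lem}

\begin{lem}\label{bil}
Let $A>0$, and let $E$ lie in a cube of side $R\geq 1$ and satisfy $[\one_E]_\beta\le A$. Let $f_1,f_2$ be supported in $|\xi|\sim1$, with angular separation $\sim1$. Then for every $\delta>0$,
\[
\int_E|\cE f_1\,\cE f_2|\lesssim_\delta R^{C\delta}A^{1/q}\|f_1\|_2\|f_2\|_2 .
\]
\end{lem}

\begin{proof}
Since $\beta<m/2$, Schur's test gives $\Lambda_{\one_E}\lesssim A$ for any fixed cutoff $\chi$. This settles the case $A\le1$. So let $A\ge1$, and let $R$ be large.

Let $I(\rho)$ be the supremum of $\int_{E\cap\mathbf B}|u_1u_2|$ over cubes $\mathbf B$ of side $\rho$ and separated $\rho$-waves of energy at most $1$. Trivially $I(\rho)\le\rho$. Each such wave satisfies $\sup_t\|u(\cdot,t)\|_2\lesssim1$, by Cauchy--Schwarz in the time frequency. Given a cube of side $\rho'\le\rho$, multiply $u$ by an adapted Schwartz function that is at least $1$ on the cube and has Fourier support in $B(0,1/\rho')$. The result is a $\rho'$-wave of energy $O(1)$. The same operation applies to $\cE f_j/\|f_j\|_2$, so it suffices to bound $I(R)$.

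Apply Lemma \ref{wolff} at scale $\rho$. The error $u_1u_2-u_{1,\bq}u_{2,\bq}$ has $L^1$ norm $\lesssim\rho^{1+\eps'}$. Combining this with its $L^2$ bound and $|E\cap\bq|\lesssim A\rho^\beta$, we get
\[
\int_{E\cap\bq}|u_1u_2-u_{1,\bq}u_{2,\bq}|\lesssim\rho^{C\delta}\min\big\{\rho,\ (A\rho^{\beta-m/2})^{1/2}\big\}.
\]
If $q\le2$, the minimum is at most $A^{1/2}\le A^{1/q}$. If $q>2$, it is at most $\rho^{1-2/q}(A\rho^{\beta-m/2})^{1/q}$, which is at most $A^{1/q}$ by \eqref{q}. Summing over the $O(\rho^{D\delta})$ cubes gives
\[
I(\rho)\lesssim\rho^{\eps'}I(\rho^{1-\delta})+\rho^{C\delta}A^{1/q}.
\]
Start from $\rho=R$ and iterate $k=k(\delta)$ times, until the scale first drops below $R^\delta$. The Fourier supports grow by $o(1)$ in total as $R\to\infty$, so they stay separated. Take $\eps'\le\delta/k$, and use the trivial bound at the last scale.
\end{proof}

We pass to a linear estimate by the Whitney decomposition of \cite{TVV}. Let $[\one_E]_\beta\le A$ with $A\ge1$, and let $B_R$ be any ball of radius $R$. We may assume that $f$ is supported in a narrow sector of $\{|\xi|\sim1\}$. Then
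\[
|\cE f|^2\le\sum_{\theta}\sum_{\Omega\sim\Omega'}|\cE f_\Omega\,\cE f_{\Omega'}| .
\]
Here $\theta\ll1$ is dyadic, $f_\Omega=f\one_\Omega$, and $\Omega,\Omega'$ are sectors with aperture and mutual angle $\sim\theta$. For each $\theta$ the sectors are disjoint, and each has $O(1)$ partners.

Rotate a given pair so that it lies near $e_n$. Write $x=(x',x_n)$ and $\xi=(\xi',\xi_n)$, and put $\xi_\pm=|\xi|\pm\xi_n$. The cone is given by $\xi_+\xi_-=|\xi'|^2$, and
\begin{equation}\label{null}
x\cdot\xi+t|\xi|=x'\cdot\xi'+\tfrac12(t+x_n)\xi_++\tfrac12(t-x_n)\xi_- .
\end{equation}
The substitution $(\xi',\xi_+,\xi_-)\mapsto(\xi'/\theta,\xi_+,\xi_-/\theta^2)$ preserves the cone and makes the angular separation $\sim1$. It gives $\cE f_\Omega=\theta^{m/2}(\cE\tilde f_\Omega)\circ S$ with $\|\tilde f_\Omega\|_2\sim\|f_\Omega\|_2$, where
\[
S:(x',\,t+x_n,\,t-x_n)\mapsto(\theta x',\,t+x_n,\,\theta^2(t-x_n)).
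\]
We have $\|S\|\le1$ and $\det S=\theta^{m+2}$. The preimage under $S$ of a ball of radius $r$ is covered by $O(1/\theta)$ balls of radius $r/\theta$. Hence $[\one_{SE}]_\beta\lesssim\theta^{n-\beta}A$, and Lemma \ref{bil} gives
\[
\int_{E\cap B_R}|\cE f_\Omega\,\cE f_{\Omega'}|\lesssim R^{C\delta}\theta^{-2}(\theta^{n-\beta}A)^{1/q}\|f_\Omega\|_2\|f_{\Omega'}\|_2 .
\]
The exponent of $\theta$ is positive by \eqref{q}. Summing over the pairs and over $\theta$ gives $\Lambda_{\one_E}(R)\lesssim R^{C\delta}A^{1/q}$. By \eqref{loc},
\[
\Lambda_{\one_E}\lesssim R^{C\delta}A^{1/q}+AR^{\beta-m/2}.
\]
Choose $R=A^{1/(m/2-\beta)}$, and take $\delta$ small. Then $\Lambda_{\one_E}\lesssim A^{1/q_1}$ for some $q_1>p$.

Finally, let $\|w\|_{\ML^{2s+1,p}}=1$. Convolution with $|\varphi|$ is bounded on the Morrey space, so by \eqref{smooth} we may assume $w\lesssim1$. The sets $E_j=\{2^{-j}<w\le2^{1-j}\}$ satisfy $[\one_{E_j}]_\beta\lesssim2^{jp}$. Therefore
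\[
\Lambda_w\lesssim\sum_{j\ge-C}2^{-j}2^{jp/q_1}\lesssim1 .
\]
Lemma \ref{LP} now gives (a).

\subsection{Necessity}
Let $c>0$ be a small constant.

\emph{The Knapp example.} Let $\widehat f$ be the indicator of $\{1\le\xi_n\le2,\ |\xi'|\le R^{-1/2}\}$, and let
\[
E=\{|t+x_n|\le c,\ |x'|\le cR^{1/2},\ |t|\le cR\}.
\]
Then $|e^{it\sqrt{-\Delta}}f|\gtrsim R^{-m/2}$ on $E$, so $\int_E|e^{it\sqrt{-\Delta}}f|^2\gtrsim R\|f\|_{\dot H^s}^2$. The measure $|E\cap B(z,r)|$ is $O(r^{n+1})$ for $r\le1$, is $O(r^n)$ for $1\le r\le R^{1/2}$, and is $O(\min\{r,R\}R^{m/2})$ for $r\ge R^{1/2}$. Thus
\[
\|\one_E\|_{\ML^{2s+1,p}}^p\lesssim\max\{1,\ R^{(n-\beta)/2},\ R^{(n+1)/2-\beta}\}.
\]
So \eqref{main} forces $p\le(n-\beta)/2$ or $p\le(n+1)/2-\beta$. These say $s\ge\frac12+\frac1{2p}$ and $s\ge\frac{n+1}{4p}$ respectively. This is the first condition in (b).

\emph{A lattice example.} This is a conical version of the example in \cite{BBCRV}. The second condition in (b) says $\beta\le(n+1)/2$. Suppose instead that $\beta>(n+1)/2=1+m/2$.

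Fix a large $M$, and put $R=MN^2$ with $N$ large. For $k\in\Z^m$ with $|k|\le N$, take the frequency determined by $\xi'=k/N$, $\xi_+=1$ and $\xi_-=|k|^2/N^2$. Let $\widehat f$ be the indicator of the $c/R$-neighbourhood $\Omega$ of these frequencies. Let $E$ be the $c$-neighbourhood of
\[
\{z\in B(0,R):\ x'\in2\pi N\Z^m,\ \ t+x_n\in4\pi\Z,\ \ t-x_n\in4\pi N^2\Z\}.
\]
Then $|\Omega|\sim N^mR^{-n}$ and $|E|\sim(R/N)^{m+2}$. By \eqref{null}, the phase lies within $O(c)$ of $2\pi\Z$ on $E\times\Omega$. Hence
\[
\int_E|e^{it\sqrt{-\Delta}}f|^2\gtrsim|E||\Omega|\,\|f\|_{\dot H^s}^2\sim M\|f\|_{\dot H^s}^2 .
\]
For $1\le r\le N^2$ we have $|E\cap B(z,r)|\lesssim r(1+r/N)^m\lesssim r^{1+m/2}\le r^\beta$. For $r\ge N^2$ we have $|E|\lesssim(MN)^{m+2}\le r^\beta$, once $N$ is large in terms of $M$. The range $r\le1$ is trivial. So $\|\one_E\|_{\ML^{2s+1,p}}\lesssim1$ uniformly in $M$, and \eqref{main} fails as $M\to\infty$. This proves (b).\qed

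\end{document}
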